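\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\newtheorem{example}{Example}[section]
\DeclareMathOperator{\MRC}{MRC}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\TV}{TV}
\newcommand{\Fz}{\mathcal F^{(0)}}
\newcommand{\Gz}{\mathcal G^{(0)}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\bM}{\mathbb M}
\newcommand{\bL}{\mathbb L}
\newcommand{\sN}{\mathsf N}
\newcommand{\tU}{\widetilde\Upsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}

\title{A short proof of the central limit theorem for the modulated realized
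covariance with jumps, noise and irregular observation times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of Koike's stable central limit
theorem for the pre-averaged realized covariance of a noisy semimartingale with
jumps, sampled at irregular, non-synchronous and endogenous times. It\^o's
formula turns the estimation error into a double stochastic integral, a pathwise
estimate moves that integral to a deterministic grid, and one martingale limit
theorem handles diffusion, noise and jumps together. The published statement
needs two corrections: an integrability condition on the durations, and a change
of indices in the jump covariance. Examples show that it is false without them.
We prove the corrected statement under weaker hypotheses, which in particular
let the observation times depend on the jumps.

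\medskip\noindent\textit{Keywords:} endogenous sampling; jumps; martingale
central limit theorem; microstructure noise; pre-averaging; stable convergence.
\end{abstract}

\section{Introduction}

Estimating the quadratic covariation of a semimartingale from discrete data is a
basic problem of high-frequency statistics. For exact observations on a regular
grid, the limit law of the realized covariance in the presence of jumps was found
by Jacod and Protter \cite{JP98} and Jacod \cite{J08}.

Actual data depart from this setting in two ways. The first is measurement error.
It can be removed by the pre-averaging method of \cite{PV09,JLMPV}, whose
multivariate form is the \emph{modulated realized covariance} (MRC) of
Christensen, Kinnebrock and Podolskij \cite{CKP}. Jacod, Podolskij and Vetter
\cite{JPV} developed the limit theory with jumps on a regular grid. The second is
irregular sampling. Without noise, the limit then depends on fine features of the
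sampling scheme; see \cite{HY11,BV} for non-synchronous times and \cite{Fu,VZ}
for endogenous ones.

Koike \cite[Theorem 3.1]{K} treats noise, jumps and irregular sampling at once.
He finds that the limit law of the MRC depends on the sampling only through the
local mean duration and the local frequency of simultaneous observations. His
proof, the only one we know of, takes the limit theorem for the continuous part
from the companion paper \cite{K2}. It then approximates the start of the window
before each jump by a stopping time and proves a conditional limit theorem on
such windows. Finally it joins these limits by an induction over the jumps, which
restarts the model under regular conditional probabilities.

Our purpose is to replace all of this, including the part taken from \cite{K2},
by three steps.
\begin{enumerate}
\item A pre-averaged return is a stochastic integral with a predictable weight,
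also for non-synchronous data. It\^o's formula therefore writes the estimation
error as a double integral, with no prior synchronization of the increments.
\item The kernel of this integral has bounded variation. Summation by parts
replaces it, path by path, with a kernel on a deterministic grid. Being pathwise,
this step is indifferent to endogeneity, and it covers ordinary times and jump
times in the same estimate.
\item On that grid, the continuous part and the terms attached to the large jumps
form a single martingale. An elementary lemma gives its stable limit.
\end{enumerate}
From outside we use only basic stochastic calculus, the inequalities of Doob,
Burkholder--Davis--Gundy and Azuma--Hoeffding, Kolmogorov's tightness criterion,
and one standard fact on enlargement of filtrations, stated in
Section~\ref{sec:kernel}.

Several ingredients are borrowed. Separating large from small jumps, and placing
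the Poisson measure in the initial $\sigma$-field, are devices of
\cite{JP98,J08,JP12}. Writing the noise as a martingale and the error as an
off-diagonal kernel sum follows \cite{K,K2}, and continuous-time martingale
representations for non-synchronous data appear in \cite{HY11}.
Lemma~\ref{lem:clt} combines McLeish's product \cite{McL} with an orthogonality
condition of the kind introduced by Jacod \cite{J97}. We prove it because part
of our limit sits at the jump times of the underlying process, which is outside
the scope of \cite{J97} and of its recent extension \cite{Br}.

The theorem of \cite{K} cannot be proved exactly as printed. Its assumption [A1]
allows extremely rare long durations, which change the conditional mean duration
without ever being observed, and Example~\ref{ex:counter} shows that the
conclusion then fails. The proof in \cite{K} is carried out under a stronger
assumption [SA1], and the reduction to it (Lemma~6.1 there, stated without proof)
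fails in this example. The formula for the jump covariance also has misplaced
indices. Theorem~\ref{thm} below contains both assertions of Koike's theorem,
with the indices corrected, under [A1] together with a mild integrability
condition. It also covers every scheme that can be reduced to [SA1], and it needs
less regularity of the coefficients.

Section~\ref{sec:setup} describes the model and the estimator, and
Section~\ref{sec:main} states the theorem. Section~\ref{sec:ex} contains examples
of sampling schemes. The proof occupies Section~\ref{sec:proof}.

\section{The set up}\label{sec:setup}

The model is that of \cite{K}. A stochastic basis
$(\Omega^{(0)},\Fz,(\Fz_t),P^{(0)})$ carries a $d'$-dimensional Brownian motion
$W$ and a Poisson random measure $\mu$ with compensator
$\nu=\mathrm dt\otimes\lambda(\mathrm dz)$, where $\lambda$ is a $\sigma$-finite
measure on a Polish space. The latent process is the $d$-dimensional It\^o
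semimartingale
\[
X_t=X_0+\int_0^tb_s\dd s+\int_0^t\sigma_s\dd W_s
+(\delta1_{\{\|\delta\|\le1\}})\star(\mu-\nu)_t
+(\delta1_{\{\|\delta\|>1\}})\star\mu_t,
\]
with $b,\sigma$ progressively measurable and $\delta$ predictable.

For each $n$, the $k$th component is sampled at $(\Fz_t)$-stopping times
$\tau^k_p$. These are interlaced with stopping times $T_p\uparrow\infty$, for
instance the refresh times:
\begin{equation}\label{interlace}
\tau^k_0\le T_0,\qquad T_{p-1}<\tau^k_p\le T_p\quad(p\ge1,\ k=1,\dots,d).
\end{equation}
What is recorded is $Y=X+\epsilon$. The noise lives on an extension of the basis,
which may depend on $n$. Given $\Fz$, its values at distinct observation times
are independent, and the value at time $\tau$ has law $Q_\tau$. Here $Q_t$ is a
random centered probability measure on $\mathbb R^d$, and $(Q_t(B))_{t\ge0}$ is
progressively measurable for each Borel set $B$. By \eqref{interlace}, the
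vectors $e_p=(\epsilon^k_{\tau^k_p})_{k\le d}$ have the following property.
\begin{itemize}
\item[{[N]}] Given $\Fz$, the $e_p$ are independent and centered. The conditional
law of $e_p$ is $\Fz_{T_p}$-measurable.
\end{itemize}

Take integers $k_n$ with $k_n/\sqrt n\to\theta\in(0,\infty)$. Let $g$ be a
continuous function that vanishes outside $(0,1)$ and is piecewise $C^1$ with a
piecewise Lipschitz derivative. Put $\psi_1=\int g'^2$ and $\psi_2=\int g^2$, and
assume $\psi_2>0$. With $g_j=g(j/k_n)$, $N^n_t=\max\{p:T_p\le t\}$ and $*$
denoting transposition, set
\[
\Delta_pY=\bigl(Y^k_{\tau^k_p}-Y^k_{\tau^k_{p-1}}\bigr)_{k\le d},\qquad
\overline Y_i=\sum_{j=1}^{k_n-1}g_j\Delta_{i+j}Y,\qquad
[Y,Y]^n_t=\sum_{p=1}^{N^n_t}\Delta_pY(\Delta_pY)^*.
\]
The estimator is
\[
\MRC[Y]^n_t=\frac1{\psi_2k_n}\sum_{i=0}^{N^n_t-k_n+1}\overline Y_i\overline Y_i^*
-\frac{\psi_1}{2\psi_2k_n^2}[Y,Y]^n_t.
\]

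\section{Main result}\label{sec:main}

\subsection{Notation}

Put $h=n^{-1/2}$, and call an interval \emph{short} if its length is at most $h$.
The rescaled durations are $\ell_p=n(T_{p+1}-T_p)$, and we use the counting
measures
\[
\sN(I)=\#\{p:T_p\in I\},\qquad
\sN^{kl}(I)=\#\{p:T_p\in I,\ \tau^k_p=\tau^l_p\}.
\]
Let $\Sigma_s=\sigma_s\sigma_s^*$ and $\Upsilon_s=\int uu^*Q_s(\mathrm du)$. For
the even function $\phi(y)=\int g(x)g(x-y)\dd x$, set
\[
\Phi_{22}=\int_0^1\phi^2,\qquad
\Phi_{12}=-\int_0^1\phi\phi''=\int_0^1\phi'^2,\qquad
\Phi_{11}=\int_0^1\phi''^2.
\]
These are the constants of \cite{K}, because $-\phi''(y)=\int g'(x)g'(x-y)\dd x$.
For symmetric $d\times d$ matrices $x,y$, define the array
\[
\{x,y\}^{kl,k'l'}=x^{kk'}y^{ll'}+x^{kl'}y^{lk'}+x^{lk'}y^{kl'}+x^{ll'}y^{kk'}.
\]
Stable convergence $V^n\to^{d_s}V$ means that
$E[Uf(V^n)]\to\widetilde E[Uf(V)]$ for all bounded $\Fz$-measurable $U$ and all
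bounded continuous $f$, where $\widetilde E$ refers to an extension carrying $V$.

\subsection{Assumptions}

Let $G$ and $\chi$ be c\`adl\`ag $(\Fz_t)$-adapted processes, with $G_s>0$,
$G_{s-}>0$ and $\chi_s\in[0,1]^{d\times d}$. Our sampling condition is a local
law of large numbers.
\begin{itemize}
\item[{[B1]}] For all $t,k,l$, uniformly over short intervals $I\subset[0,t]$,
\[
\sN(I)=n\int_I\frac{\mathrm ds}{G_s}+o_p(\sqrt n),\qquad
\sN^{kl}(I)=n\int_I\frac{\chi^{kl}_s}{G_s}\dd s+o_p(\sqrt n).
\]
\item[{[B2]}] $\sigma$ is c\`adl\`ag. There are stopping times
$\rho_j\uparrow\infty$ and deterministic functions $\gamma_j\ge0$ with
$\int(\gamma_j^2\wedge1)\dd\lambda<\infty$ such that $b$ is bounded on
$[0,\rho_j)$ and $\|\delta(s,z)\|\le\gamma_j(z)$ for $s\le\rho_j$.
\item[{[B3]}] $\Upsilon$ is c\`adl\`ag. For some $\Gamma>4$ and stopping times
$\rho'_j\uparrow\infty$, the process $\int\|u\|^\Gamma Q_s(\mathrm du)$ is
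bounded on each $[0,\rho'_j)$.
\end{itemize}
The sampling condition of \cite{K} is phrased through conditional expectations.
We need only its consequence [D], supplemented by [U].
\begin{itemize}
\item[{[D]}] (i) For all $t,a>0$ we have
$\sup_{p\ge0}(T_p\wedge t-T_{p-1}\wedge t)=o_p(n^{a-1})$, where $T_{-1}=0$.

(ii) There are a filtration $(\mathcal A_s)$ containing $(\Fz_s)$, a number
$\kappa<1/2$ and random sets $\mathcal N^n\subset\mathbb Z_+$ such that, for
every $t$, $\#\{p\in\mathcal N^n:T_p\le t\}=O_p(n^\kappa)$ and
\[
E[\ell_p\mid\mathcal A_{T_p}]=G_{T_p}+o_p(1),\qquad
P(\tau^k_{p+1}=\tau^l_{p+1}\mid\mathcal A_{T_p})=\chi^{kl}_{T_p}+o_p(1)
\]
uniformly over $p\notin\mathcal N^n$ with $T_p\le t$.
\item[{[U]}] Uniformly over the same $p$,
$E[(\ell_p-n^{1/5})_+\mid\mathcal A_{T_p}]=o_p(1)$.
\end{itemize}

\begin{rmk}[Comparison with the assumptions of \cite{K}]\label{rmk:compare}
Koike's [A1], [A2] and [A3] directly imply [D], [B2] and [B3], respectively; in
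the first case take $\mathcal A_s=\Fz_s\vee\sigma(\mu)$. His [A4](ii) is the
measurability of $Q$ assumed in Section~\ref{sec:setup}. We do not need $\sigma$
or $G$ to be semimartingales, the H\"older-type conditions on
$b,\delta,\Upsilon,\chi$, the rates in [A1](iii)--(iv), or the regular
conditional probabilities of [A4](i).

The assumption [SA1] is [A1] together with a deterministic bound on the
durations which gives $\ell_p\le n^{1/8}$. Thus [SA1] implies [U], and hence [B1]
by Lemma~\ref{lem:counts}. Since [B1] is unaffected by events of vanishing
probability, it holds whenever the conclusion of \cite[Lemma~6.1]{K} does.
\end{rmk}

\subsection{Result}

Put $\tU^{kl}_s=\Upsilon^{kl}_s\chi^{kl}_s$ and
$\Theta_s=\Phi_{22}\theta G_s\Sigma_s+\Phi_{12}\theta^{-1}\tU_s$.

\begin{theorem}\label{thm}
Assume \textup{[B2]} and \textup{[B3]}. Assume also \textup{[B1]}, or both
\textup{[D]} and \textup{[U]}. Then, for every $t>0$,
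\[
n^{1/4}\bigl(\MRC[Y]^n_t-[X,X]_t\bigr)\to^{d_s}\mathcal W_t+\mathcal Z_t.
\]
Given $\Fz$, the matrix-valued processes $\mathcal W$ and $\mathcal Z$ are
independent centered Gaussian processes with independent increments,
$\mathcal W$ is continuous, and $\mathcal Z$ is purely discontinuous. The
conditional covariance arrays of $\mathcal W_t$ and $\mathcal Z_t$ are,
respectively,
\begin{gather}
\frac1{\psi_2^2}\int_0^t\Bigl(\Phi_{22}\theta G_s\{\Sigma_s,\Sigma_s\}
+\frac{2\Phi_{12}}\theta\{\Sigma_s,\tU_s\}
+\frac{\Phi_{11}}{\theta^3G_s}\{\tU_s,\tU_s\}\Bigr)\dd s,\label{covW}\\
\frac1{\psi_2^2}\sum_{s\le t}\{\Delta X_s\Delta X_s^*,\ \Theta_{s-}+\Theta_s\}.
\label{covZ}
\end{gather}
If $X$ is continuous, then $n^{1/4}(\MRC[Y]^n-[X,X])\to^{d_s}\mathcal W$ as
processes, in the Skorokhod topology.
\end{theorem}

\begin{rmk}[The covariances]
Formula \eqref{covW} is (3.3) of \cite{K}. Formula \eqref{covZ} is the covariance
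of the process constructed in \cite[Remark~3.9]{K} and used in the proof there.
The printed formula (3.4) of \cite{K} agrees with it for $d=1$, but in general
has terms $\Delta X^k\Delta X^{k'}\Theta^{kk'}$ in place of
$\Delta X^k\Delta X^{k'}\Theta^{ll'}$. This is a misprint. Indeed, if $d=2$ and
$X^2=Y^2=0$, the $(1,2)$ entry of the error vanishes. Yet (3.4) gives it positive
variance when $X^1$ is a Brownian motion plus a Poisson process that has jumped.
\end{rmk}

\section{Examples of the observation times}\label{sec:ex}

\begin{example}\label{ex:counter}
Condition [U] cannot simply be dropped. Take $d=1$, $X=W$ and no noise. Let
$\iota^n_p$ be independent Bernoulli variables of mean $n^{-2}$, independent of
$(W,\mu)$, all on a standard Borel space. Set
\[
T_0=0,\qquad T_{p+1}=T_p+n^{-1}+n\iota^n_p,\qquad\tau^1_p=T_p,
\]
and let the filtration be generated by $W$, $\mu$ and the counting processes of
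these schemes. Since $\iota^n_p$ is not revealed before $T_p+1/n$, we have
$E[\ell_p\mid\Fz_{T_p}\vee\sigma(\mu)]=2$. On the other hand, with probability at
least $1-(nt+1)/n^2$ the scheme coincides on $[0,t]$ with the regular scheme
$p/n$. So [A1]--[A4] of \cite{K} hold with $G=2$. They hold for the regular
scheme with $G=1$, and the two estimators agree with probability tending to one.
The printed theorem would give them centered normal limits with the different
variances $8\Phi_{22}\theta t/\psi_2^2$ and $4\Phi_{22}\theta t/\psi_2^2$, which
is impossible.
\end{example}

\begin{example}
Since $(\ell-x)_+\le x^{-a}\ell^{1+a}$, condition [U] holds if
$E[\ell_p^{1+a}\mid\mathcal A_{T_p}]=O_p(1)$, uniformly over the relevant $p$,
for some $a>0$. This covers Poisson sampling and the Brownian hitting times of
\cite[Section~4]{K}.
\end{example}

\begin{example}
Let $\mu$ be the jump measure of a symmetric stable process $V$ of index
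$a\in(0,2)$. Put $T_0=0$, $T_{p+1}=\inf\{s>T_p:|V_s-V_{T_p}|>n^{-1/a}\}$ and
$\tau^k_p=T_p$. By scaling and the strong Markov property, $\ell_p$ is
independent of $\Fz_{T_p}$ and has a fixed law with an exponential tail. So [D]
and [U] hold with $\mathcal A_s=\Fz_s$, $G=E\ell_0$ and $\chi^{kl}=1$. Such
schemes, driven by the jumps, are excluded from \cite{K}; see Remark~3.2(iv)
there.
\end{example}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

We fix $t>0$ and take $n$ large. The letter $K$ denotes constants that do not
depend on $n$. Time intervals are intersected with $\mathbb R_+$, and
$\osc(V;I)=\sup_{u,v\in I}\|V_u-V_v\|$.

\subsection{Preliminaries}

\subsubsection{From durations to counts}

Call a sequence of random signed measures $\mathfrak m_n$ on $[0,t]$
\emph{negligible} if $\mathfrak m_n(I)=o_p(\sqrt n)$ and
$|\mathfrak m_n|(I)=O_p(\sqrt n)$ uniformly over short intervals $I$.

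\begin{lem}\label{lem:mult}
If $\mathfrak m_n$ is negligible and $f$ is a c\`adl\`ag process, then
$f\mathfrak m_n$ is negligible.
\end{lem}

\begin{proof}
Approximate the path of $f$ within $\varepsilon$ by a step function with $j$
steps, bounded by $\sup|f|$. Then
$|\int_If\dd\mathfrak m_n|\le j\sup|f|\sup_{I'}|\mathfrak m_n(I')|
+\varepsilon|\mathfrak m_n|(I)$, where $I'$ ranges over the subintervals of $I$.
\end{proof}

\begin{lem}\label{lem:counts}
\textup{[D]} and \textup{[U]} imply \textup{[B1]}.
\end{lem}

\begin{proof}
Let $(y_p,f)$ be either $(\ell_p\wedge n^{1/5},G)$ or
$(1_{\{\tau^k_{p+1}=\tau^l_{p+1}\}},\chi^{kl})$. Given $\varepsilon>0$, call $p$
\emph{good} if $|E[y_p\mid\mathcal A_{T_p}]-f_{T_p}|\le\varepsilon$. The
variables $(y_p-E[y_p\mid\mathcal A_{T_p}])1_{\{p\text{ good}\}}$ are martingale
differences bounded by $n^{1/5}$. By the Azuma--Hoeffding inequality, their sum
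over $j$ given consecutive indices exceeds $\varepsilon(j+\sqrt n)$ in absolute
value with probability at most $2\exp(-\varepsilon^2n^{1/10})$. With probability
tending to one, all indices with $T_p\le t$ that are not good lie in
$\mathcal N^n$. They contribute $o_p(\sqrt n)$ to $\sum|y_p-f_{T_p}|$, because
$\max_{T_p\le t}\ell_p=o_p(n^a)$ for every $a>0$. A union bound now gives
\begin{equation}\label{runs}
\sum_{p\in\mathcal R}(y_p-f_{T_p})=o_p(1)\,(\#\mathcal R+\sqrt n),
\end{equation}
uniformly over sets $\mathcal R$ of consecutive indices with $p<n^2$ and
$T_p\le t$.

Take the first choice of $(y_p,f)$. As $\inf_{[0,t]}G>0$ and
$\sum_{T_p\le t}y_p\le nt+n^{1/5}$, \eqref{runs} forces $\#\mathcal R=O_p(n)$. So
the restriction $p<n^2$ can be removed. By [D](i),
$\sum_{T_p\in I}y_p=n|I|+o_p(\sqrt n)$ uniformly over short $I$. Hence
\eqref{runs} shows first that $\sN(I)=O_p(\sqrt n)$, and then that
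$G\sN-n\dd s$ is negligible. The second choice shows that
$\sN^{kl}-\chi^{kl}\sN$ is negligible. It remains to multiply $G\sN-n\dd s$ by
$1/G$ and by $\chi^{kl}/G$, using Lemma~\ref{lem:mult}.
\end{proof}

From now on we assume [B1]--[B3]. Define the block diagonal $2d\times2d$ matrices
\[
c_s=\diag\Bigl(\Sigma_s,\frac{\tU_s}{\theta^2G_s}\Bigr),\qquad
\Lambda(I)=\diag\Bigl(\int_I\Sigma_s\dd s,\ \frac1{k_n^2}
\sum_{p\ge1:\,T_p\in I}E[e_pe_p^*\mid\Fz]\Bigr),
\]
and put
\begin{equation}\label{Rn}
R_n=\sup_{I\text{ short}}\Bigl(\Bigl|\frac{\sN(I)}{k_n}
-\int_I\frac{\mathrm ds}{\theta hG_s}\Bigr|
+\frac1h\Bigl\|\Lambda(I)-\int_Ic_s\dd s\Bigr\|\Bigr).
\end{equation}
Restricted to a bounded time range, this supremum is $o_p(1)$. For the first term
this is [B1]. For the second, note that
$E[e^k_pe^l_p\mid\Fz]=\Upsilon^{kl}_{\tau^k_p}1_{\{\tau^k_p=\tau^l_p\}}$. We may
replace $\Upsilon_{\tau^k_p}$ by $\Upsilon_{T_p}$, since a c\`adl\`ag path
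oscillates by more than $\varepsilon$ on only boundedly many of the disjoint
intervals $[\tau^k_p,T_p]$. Then [B1] and Lemma~\ref{lem:mult} apply.

\subsubsection{Localization}

To \emph{reset the data} at a stopping time $\rho$, let
$p_0=\inf\{p:T_p\ge\rho\}$ and replace $T_p$, $\tau^k_p$, $e_p$ by
\[
T_p\wedge\rho+\frac{(p-p_0)_+}n,\qquad
\tau^k_p\wedge\rho+\frac{(p-p_0)_+}n,\qquad e_p1_{\{p<p_0\}}.
\]
The new times are stopping times, \eqref{interlace} and [N] remain true, and the
estimator is unchanged on $[0,\rho)$. We reset twice.

First take $j$ and then $K$ large. There is a stopping time
$\rho\le\rho_j\wedge(t+1)$, independent of $n$ and with $P(\rho>t)$ as close to
one as we wish, with two properties. Before $\rho$, the processes
$b,\sigma,G,1/G$ and $\int\|u\|^\Gamma Q_s(\mathrm du)$ are bounded, and $\mu$
does not charge $\{\gamma_j>K\}$. Reset at $\rho$. On $[\rho,\infty)$ put $G=1$
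and let $b,\sigma,\Upsilon$ vanish. Replace $\delta$ by
$\delta1_{[0,\rho]}1_{\{\gamma_j\le K\}}$, absorbing the bounded changes of
compensator into $b$ so that $X$ is unchanged on $[0,\rho)$. Nothing in the
theorem changes up to time $t$ on $\{\rho>t\}$. We may therefore assume that
\[
X_s=X_0+\int_0^sb_u\dd u+M_s+\delta\star(\mu-\nu)_s,\qquad
M_s=\int_0^s\sigma_u\dd W_u,
\]
that $b,\sigma,G,1/G,c$ and $E[\|e_p\|^\Gamma\mid\Fz]$ are bounded, and that
$\|\delta\|\le\gamma$ for a bounded $\gamma\in L^2(\lambda)$. Moreover,
$R_n\to^p0$ now holds with no restriction on the time range.

Next choose $r_n\to0$ with $r_n\ge\sqrt h$ and $P(R_n>r_n^2)\to0$. Reset at the
infimum of the times $s$ such that the first term in \eqref{Rn} exceeds $r_n^2$
for some short $I\subset[0,s]$. This changes the data only with vanishing
probability. For short $I$, the new count $\sN(I)$ is within $r_n^2k_n+1$ of a
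number between $n|I|/K$ and $Kn|I|$. Subdividing longer intervals, we obtain
\begin{equation}\label{count}
n|I|/K\le\sN(I)\le Kn|I|\quad\text{whenever }|I|\ge r_nh,\qquad
R_n\le K,\qquad R_n\to^p0.
\end{equation}
The rest of the proof uses only these bounds, \eqref{interlace} and [N].

\subsubsection{Martingales and the kernel}\label{sec:kernel}

Define the noise process $\cE$ and two $2d$-dimensional processes by
\[
\cE_s=-\frac1{k_n}\sum_{p\ge1}e_p1_{\{T_p\le s\}},\qquad
Z=(X,\cE),\qquad C=(M,\cE).
\]
Let $(\cH_s)$ be the filtration generated by $\Fz_s$ and the variables
$e_p1_{\{T_p\le s\}}$. Let $(\Gz_s)$ and $(\cG_s)$ be obtained from $(\Fz_s)$ and
$(\cH_s)$ by adding $\sigma(\mu)$ at time $0$. By [N], $\cE$ is a martingale even
for $(\cH_s\vee\Fz)$, and every integrable $\Fz$-measurable $U$ satisfies
\begin{equation}\label{immersion}
E[U\mid\cH_s]=E[U\mid\Fz_s],\qquad E[U\mid\cG_s]=E[U\mid\Gz_s].
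\end{equation}
In particular, $X$ keeps its decomposition in $(\cH_s)$, where stochastic
integrals are taken. We use the standard fact that $W$ is a $(\Gz_s)$-Brownian
motion \cite[Proposition~2.1.10]{JP12}. It makes $C$ a $(\cG_s)$-martingale. For
$r_nh\le v-u\le1$, the Burkholder--Davis--Gundy inequality and \eqref{count} give
\begin{equation}\label{moments}
E[\osc(C;[u,v])^\Gamma\mid\cG_u]\le K(v-u)^{\Gamma/2},\qquad
E[\osc(Z;[u,v])^2]\le K(v-u).
\end{equation}

Let $q(s)=\#\{p:T_p<s\}$ and $q^k(s)=\#\{p:\tau^k_p<s\}$. These processes are
left-continuous and adapted, and $q^k-q\in\{0,1\}$. For $i\in\mathbb Z$ define
the predictable $d\times2d$ matrix $w_i$ and its integral by
\[
w_i(s)=\Bigl[\diag\bigl(g_{q^k(s)-i}\bigr)_{k\le d},\ \
k_n\bigl(g_{q(s)-i+1}-g_{q(s)-i}\bigr)\Id\Bigr],\qquad
\overline Y_i(s)=\int_0^sw_i\dd Z.
\]
Summation by parts in the noise shows that
\begin{equation}\label{running}
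\overline Y_i=\overline Y_i(s)-g_1e_01_{\{i=0\}}\qquad(0\le i\le N^n_s-k_n+1).
\end{equation}
The estimation error is a symmetric matrix, so we test it against a fixed
symmetric matrix $A$. With $\mathbf g(x)=[g(x)\Id,\ g'(x)\Id]$, put
\begin{align*}
\cK(s,u)&=\frac1{\psi_2k_n}\sum_{i\in\mathbb Z}w_i(s)^*Aw_i(u)=\cK(u,s)^*,\\
\varphi(y)&=\frac1{\psi_2}\int\mathbf g(x)^*A\,\mathbf g(x-y)\dd x
=\frac1{\psi_2}\begin{pmatrix}\phi(y)A&-\phi'(y)A\\
\phi'(y)A&-\phi''(y)A\end{pmatrix}.
\end{align*}
Since $\mathbf g$ has bounded variation, $\varphi$ is Lipschitz. It vanishes
outside $(-1,1)$.

\begin{lem}\label{lem:kernel}
There is a constant integer $L\ge\theta\sup G$ such that each $w_i$ vanishes off
the interval $\{s:i\le q(s)<i+k_n\}$, which has length at most $Lh$. The
functions $w_i$ and $\cK(s,\cdot)$ have supremum and total variation at most $K$,
and
\[
\Bigl\|\cK(s,u)-\varphi\Bigl(\frac{q(s)-q(u)}{k_n}\Bigr)\Bigr\|\le Kh.
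\]
\end{lem}

\begin{proof}
The interval contains at most $k_n$ of the $T_p$, so \eqref{count} bounds its
length. The entries of $w_i$ are values of $g$, or local averages of $g'$, taken
along monotone sequences. This bounds $w_i$ and its variation. The same bounds
follow for $\cK(s,\cdot)$, since at most $k_n$ of the $w_i(s)$ are nonzero.
Finally, for $i\le k_nx<i+1$, the distance between $w_i(s)$ and
$\mathbf g(q(s)/k_n-x)$ is at most $K$ times the variation of $\mathbf g$ on
$[(q(s)-i-1)/k_n,(q(s)-i+1)/k_n]$. So $x\mapsto w_{\lfloor k_nx\rfloor}(s)$ is
within $K/k_n$ of $x\mapsto\mathbf g(q(s)/k_n-x)$ in $L^1(\mathrm dx)$. Insert
this in
$\psi_2\cK(s,u)=\int w_{\lfloor k_nx\rfloor}(s)^*Aw_{\lfloor k_nx\rfloor}(u)\dd x$.
\end{proof}

The integral of a step function $F$ against a c\`adl\`ag path $V$ is a finite
sum. For any interval $I\subset(u,v]$, summation by parts gives the pathwise
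bound
\begin{equation}\label{abel}
\Bigl\|\int_IF\dd V\Bigr\|\le\Bigl(\sup_I\|F\|+\TV(F;I)\Bigr)\osc(V;[u,v]),
\end{equation}
where $\TV$ denotes total variation. No adaptedness of $F$ is required.

\subsubsection{Outline of the proof}

For $2d$-dimensional semimartingales $V,V'$, set
\begin{gather*}
H^-_s(V)=n^{1/4}\int_{(0,s)}\cK(s,u)\dd V_u,\qquad
H^+_s(V)=n^{1/4}\int_{(s,\infty)}\cK(s,u)\dd V_u,\\
\bM(V,V')_s=\int_0^sH^-_u(V)\cdot\mathrm dV'_u.
\end{gather*}
The last integral makes sense because $H^-(V)$ is left-continuous and adapted.
The first step identifies the error with this bilinear form.

\begin{prop}\label{prop:ito}
At $s=t$, and uniformly in $s\le t$ if $X$ is continuous,
\[
n^{1/4}\tr\bigl(A(\MRC[Y]^n_s-[X,X]_s)\bigr)=2\bM(Z,Z)_s+o_p(1).
\]
\end{prop}

The second step introduces the grid. Fix $\varepsilon>0$, and let
$S_1<S_2<\cdots$ be the jump times of the Poisson process
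$1_{\{\gamma>\varepsilon\}}\star\mu$. Let $\pi$ be Lebesgue measure on $[0,t+1]$
plus a unit mass at each $S_r\le t$. This random measure is $\cG_0$-measurable
and has integrable total mass. The quantity
\[
\omega_n(s)=R_n+\osc\bigl((G,c);[s-2Lh,s)\bigr)+\osc\bigl((G,c);[s,s+2Lh]\bigr)
\]
is bounded, and both oscillations tend to zero at \emph{every} $s$. So
$E\int\omega_n^4\dd\pi\to0$, and we can choose integers $m=m_n\to\infty$ with
\begin{equation}\label{slow}
m\le1/r_n,\qquad E\int(m\omega_n)^4\dd\pi\to0.
\end{equation}
Put $\beta=h/m$. For $i\ge1$ call $I_i=((i-1)\beta,i\beta]$ a \emph{cell}, and
let $i(s)$ be the index of the cell containing $s$. A sequence $(F_i)$ is
identified with the step function $F(s)=F_{i(s)}$. Define
\[
\xi_j=C_{j\beta}-C_{(j-1)\beta},\qquad
a_{ij}=\varphi\Bigl(\frac{i-j}{\theta mG_{(j-1)\beta}}\Bigr),\qquad
\eta^\pm_i=n^{1/4}\sum_{j\ge1:\ \pm(j-i)>0}a_{ij}\xi_j.
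\]
The weight $a_{ij}$ is known at time $(j-1)\beta$, and it vanishes if
$|i-j|\ge Lm$.

\begin{prop}\label{prop:grid}
For both signs,
$\displaystyle E\int\sup_{v\in I_{i(s)}}\|H^\pm_v(C)-\eta^\pm(s)\|^2\,
\pi(\mathrm ds)\to0$.
\end{prop}

The third step is the limit theorem on the grid. Put
\begin{gather*}
\bL_s=2\sum_{i\beta\le s}\eta^-_i\cdot\xi_i,\qquad
z_r=\bigl(\eta^-(S_r)+\eta^+(S_r)\bigr)1_{\{S_r\le t\}},\\
D^-_s=\theta G_{s-}\int_0^1\varphi(y)c_{s-}\varphi(y)^*\dd y,\qquad
D^+_s=\theta G_s\int_{-1}^0\varphi(y)c_s\varphi(y)^*\dd y.
\end{gather*}

\begin{prop}\label{prop:clt}
For every $r_0$, the vector $(\bL_t,z_1,\dots,z_{r_0})$ converges stably in law.
Given $\Fz$, the $r_0+1$ components of the limit are independent and centered
Gaussian. The first has variance $4\int_0^t\tr(D^-_sc_s)\dd s$, and the others
have covariances $(D^-_{S_r}+D^+_{S_r})1_{\{S_r\le t\}}$.
\end{prop}

We prove the three propositions in turn and combine them in
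Section~\ref{sec:end}.

\subsection{Proof of Proposition \ref{prop:ito}}

It\^o's formula gives
\begin{equation}\label{ito}
\frac1{\psi_2k_n}\sum_{i\in\mathbb Z}\overline Y_i(s)^*A\overline Y_i(s)
=2n^{-1/4}\bM(Z,Z)_s+\int_0^s\tr\bigl(\cK(u,u)\dd[Z,Z]_u\bigr).
\end{equation}
We have $\varphi(0)=\diag(A,\psi_1A/\psi_2)$, and $[Z,Z]$ has variation $O_p(1)$.
By Lemma~\ref{lem:kernel}, the last term therefore equals
\[
\tr(A[X,X]_s)+\frac{\psi_1}{\psi_2k_n^2}\sum_{p=1}^{N^n_s}e_p^*Ae_p+O_p(h)
\]
uniformly in $s\le t$.

The bias correction cancels the noise sum up to $O_p(h)$, because
$[Y,Y]^n_s=2\sum_{p=1}^{N^n_s}e_pe_p^*+O_p(\sqrt n)$ uniformly in $s\le t$. To
see this, expand $\Delta_pY=\Delta_pX+e_p-e_{p-1}$ and recall that $N^n_t\le Kn$.
Optional sampling gives $\sum\|\Delta_pX\|^2=O_p(1)$, so the mixed terms are
$O_p(\sqrt n)$ by the Cauchy--Schwarz inequality. The partial sums of
$e_pe_{p-1}^*$ are $O_p(\sqrt n)$ by Doob's inequality. The two boundary terms
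are at most $(\sum\|e_p\|^4)^{1/2}=O_p(\sqrt n)$.

It remains to compare the left side of \eqref{ito} with the corresponding sum in
the estimator. By \eqref{running}, they differ in at most $2k_n$ terms, each with
$i\le0$ or $i>N^n_s-k_n+1$. For these $i$, the restriction of $w_i$ to $[0,s]$ is
supported in $[0,Lh]$ or in $(s-Lh,s]$. By \eqref{abel}, the difference is at
most
\[
K\bigl(\osc(Z;[0,Lh])^2+\osc(Z;[s-Lh,s])^2+h\|e_0\|^2\bigr).
\]
At $s=t$ this is $O_p(h)$ by \eqref{moments}. If $X$ is continuous, then $Z-C$ is
Lipschitz. Each $[s-Lh,s]$ lies in one of $O(1/h)$ fixed intervals of length
$2Lh$, so the $\Gamma$th moment bound in \eqref{moments} makes the supremum over
$s\le t$ of order $O_p(h^{1-2/\Gamma})$. This is $o_p(n^{-1/4})$ because
$\Gamma>4$. \qed

\subsection{Proof of Proposition \ref{prop:grid}}

Let $s,v\in I_i$ and $u\in I_j$ with $0<|i-j|\le Lm$. By \eqref{count}, a cell
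contains at most $Kk_n/m$ of the $T_p$. The point $(j-1)\beta$ and the open
interval between $u$ and $s$ lie together in $[s-2Lh,s)$, or together in
$[s,s+2Lh]$. Hence
\[
\frac{q(v)-q(u)}{k_n}
=\int_u^s\frac{\mathrm dx}{\theta hG_x}+O\Bigl(\frac1m+R_n\Bigr)
=\frac{i-j}{\theta mG_{(j-1)\beta}}+O\Bigl(\frac1m+\omega_n(s)\Bigr),
\]
with deterministic constants. Lemma~\ref{lem:kernel} now gives
$\|\cK(v,u)-a_{ij}\|\le K(1/m+\omega_n(s))$. If $|i-j|>Lm$, both matrices vanish.

Apply \eqref{abel} to $\cK(v,\cdot)-a_{ij}$ on each cell $I_j$ with $j\ne i$, and
to $\cK(v,\cdot)$ on the relevant part of $I_i$. The variations add up to at most
$K$, and the suprema to at most $K(1+m\omega_n(s))$. Therefore
\[
\sup_{v\in I_i}\|H^\pm_v(C)-\eta^\pm_i\|\le K\bigl(1+m\omega_n(s)\bigr)\Omega_i,
\qquad\Omega_i=n^{1/4}\max_{|j-i|\le Lm}\osc(C;\overline{I_j}).
\]
By \eqref{moments}, $E[\Omega_i^4\mid\cG_0]\le Knm\beta^2=K/m$. Since $\pi$ is
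$\cG_0$-measurable, $E\int\Omega_{i(s)}^4\,\pi(\mathrm ds)\le K/m$. The
Cauchy--Schwarz inequality and \eqref{slow} finish the proof. \qed

\subsection{Proof of Proposition \ref{prop:clt}}

The following lemma concerns only the terminal value of a martingale. It thus
allows the variance to accumulate in shrinking neighborhoods of the jump times.

\begin{lem}\label{lem:clt}
For each $n$, let $(\zeta_j)$ be a finite martingale difference sequence, and let
$E_j$ denote the conditional expectations of its filtration. Let $\mathcal V$ be
bounded and $\Fz$-measurable. Suppose that
\[
\sum_jE\zeta_j^4\to0,\qquad\sum_jE_{j-1}\zeta_j^2\to^p\mathcal V,\qquad
\sum_jE_{j-1}[U\zeta_j]\to^p0
\]
for every bounded $\Fz$-measurable $U$. Then
$E[U\exp(\ii\sum_j\zeta_j)]\to E[U\exp(-\mathcal V/2)]$ for every such $U$.
\end{lem}

\begin{proof}
Put $v_j=E_{j-1}\zeta_j^2$ and $K=1+\|\mathcal V\|_\infty$. Multiplying $\zeta_j$
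by $1_{\{v_1+\dots+v_j\le K\}}$ affects neither the hypotheses nor the
conclusion, so assume $\sum v_j\le K$. Let $\Pi_j=\prod_{l\le j}(1+\ii\zeta_l)$,
with terminal value $\Pi$. Both $\Pi_j$ and $|\Pi_j|^2/\prod_{l\le j}(1+v_l)$ are
martingales, whence $E|\Pi|^2\le\exp K$. With $\Xi=\sum_jE_{j-1}[U\zeta_j]$, we
get
\[
E[U(\Pi-1)]=\ii\sum_jE\bigl[\Pi_{j-1}E_{j-1}[U\zeta_j]\bigr]=\ii E[\Pi\,\Xi].
\]
Let $u_j=E_{j-1}(E_jU-E_{j-1}U)^2$. Then $\Xi^2\le K\sum u_j$ by the
Cauchy--Schwarz inequality, and
\[
E\Bigl(\sum_ju_j\Bigr)^2\le2E\sum_ju_jE_{j-1}\sum_{l\ge j}u_l\le2\|U\|_\infty^4.
\]
So $\Xi$ is bounded in $L^4$, and therefore tends to zero in $L^2$. This proves
that $E[U\Pi]\to EU$.

The first two hypotheses give $\max|\zeta_j|\to^p0$ and
$\sum\zeta_j^2\to^p\mathcal V$. Since
$\exp(\ii x)=(1+\ii x)\exp(-x^2/2+O(|x|^3))$ near $0$, the difference
$\exp(\ii\sum\zeta_j)-\Pi\exp(-\mathcal V/2)$ tends to zero in probability. It is
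bounded in $L^2$, so it also tends to zero in $L^1$. Now apply $E[U\Pi]\to EU$
with $U\exp(-\mathcal V/2)$ in place of $U$.
\end{proof}

We turn to the proposition, and write $E_j=E[\,\cdot\mid\cG_{j\beta}]$.

\medskip\noindent\emph{Step} 1: \emph{local covariances.} Put
\[
c^n_j=\beta^{-1}E_{j-1}[\xi_j\xi_j^*]=\beta^{-1}E_{j-1}\Lambda(I_j),\qquad
D^{n,\pm}_i=\frac1m\sum_{j\ge1:\ \pm(j-i)>0}a_{ij}c^n_ja_{ij}^*.
\]
These matrices are bounded. Let $s$ be $\cG_0$-measurable and $|j-i(s)|\le Lm$.
If $j\ne i(s)$, or if $c$ is continuous at $s$, then \eqref{Rn} gives
$\|\beta^{-1}\Lambda(I_j)-c_{(j-1)\beta}\|\le m\omega_n(s)$. By Jensen's
inequality and \eqref{slow}, we may thus replace $c^n_j$ by $c_{(j-1)\beta}$ in
the two limits
\begin{equation}\label{localcov}
E\int_0^t\|c^n(s)-c_s\|^2\dd s\to0,\qquad
E\int\|D^{n,\pm}(s)-D^\pm_s\|\,\pi(\mathrm ds)\to0.
\end{equation}
After this replacement both limits follow by dominated convergence: $G$ and $c$
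are c\`adl\`ag, and $D^{n,\pm}(s)$ becomes a Riemann sum tending to $D^\pm_s$ at
every $s>0$.

\medskip\noindent\emph{Step} 2: \emph{averaging.} Burkholder's inequality and
\eqref{moments} give $E_0\|\eta^-_i\|^4\le K$. Let $F_i$ be an entry of
$\eta^-_i$ or of $\eta^-_i(\eta^-_i)^*-D^{n,-}_i$. Then $F_i$ is
$\cG_{(i-1)\beta}$-measurable and bounded in $L^2$, and $E_{(i-Lm)_+}F_i=0$. So
$EF_iF_j=0$ for $|i-j|\ge Lm$, and $E|\int_0^sF(u)\dd u|^2\le Kh$ for $s\le t$.
Since $|\int_v^sF|^2\le(s-v)\int_0^tF^2$, it follows that
$\sup_{s\le t}|\int_0^sF|\to0$ in $L^2$. Consequently
\begin{equation}\label{weak}
E\sup_{s\le t}\Bigl|\int_0^sF(u)y_u\dd u\Bigr|\to0
\qquad\text{for every }y\in L^2(P^{(0)}\otimes\mathrm du).
\end{equation}
Indeed, this is now clear when $y$ is a square-integrable variable times the
indicator of an interval, and such $y$ span a dense subspace.

\medskip\noindent\emph{Step} 3: \emph{one martingale.} For deterministic
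$x_0\in\mathbb R$ and $x_r\in\mathbb R^{2d}$, we have
$x_0\bL_t+\sum_{r\le r_0}x_r\cdot z_r=\sum_j\zeta_j$, where
$\zeta_j=(\alpha_j+\alpha'_j)\cdot\xi_j$ and
\[
\alpha_j=2x_0\eta^-_j1_{\{j\beta\le t\}},\qquad
\alpha'_j=n^{1/4}\sum_{r\le r_0}1_{\{S_r\le t,\ j\ne i(S_r)\}}\,
a_{i(S_r),j}^*\,x_r.
\]
Both coefficients are $\cG_{(j-1)\beta}$-measurable. The step function $\alpha'$
is bounded by $Kh^{-1/2}$. It vanishes off the union $O_n$ of the intervals
$[S_r-2Lh,S_r+2Lh]$ with $r\le r_0$ and $S_r\le t$, and $O_n$ is a
$\cG_0$-measurable set of length at most $Kh$. We check the three hypotheses of
Lemma~\ref{lem:clt}.

First, \eqref{moments} gives
$\sum E\zeta_j^4\le K\beta E\int(\|\alpha\|^4+\|\alpha'\|^4)\dd s
\le K\beta(1+1/h)\le K/m$.

Second,
$\sum E_{j-1}\zeta_j^2=\int(\alpha+\alpha')^*c^n(\alpha+\alpha')\dd s$. The mixed
term is $O(\sqrt h)$ in $L^1$, as one sees by conditioning on $\cG_0$. The term
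quadratic in $\alpha$ is handled by \eqref{localcov} and \eqref{weak}. Once the
intervals forming $O_n$ are disjoint, the term quadratic in $\alpha'$ equals
$\sum_rx_r^*(D^{n,-}+D^{n,+})(S_r)\,x_r$, and \eqref{localcov} applies to it. So
the sum converges in probability to the bounded variable
\[
\mathcal V=4x_0^2\int_0^t\tr(D^-_sc_s)\dd s
+\sum_{r\le r_0:\ S_r\le t}x_r^*(D^-_{S_r}+D^+_{S_r})x_r.
\]

Third, let $U$ be bounded and $\Fz$-measurable. The map
$F\mapsto E[U\int_0^{t+1}F\cdot\mathrm dM]$ is a bounded linear functional on the
$(\Gz_s)$-predictable processes in $L^2(P^{(0)}\otimes\mathrm ds)$. So it equals
$E\int_0^{t+1}F\cdot\vartheta\dd s$ for one such process $\vartheta$, which does
not depend on $n$. By [N] and \eqref{immersion},
\[
E_{j-1}[U\xi_j]=\beta\,(\vartheta^n_j,0),\qquad
\vartheta^n_j=\beta^{-1}E\Bigl[\int_{I_j}\vartheta_s\dd s\Bigm|
\Gz_{(j-1)\beta}\Bigr].
\]
The maps $\vartheta\mapsto\vartheta^n$ are contractions in $L^2$, and they
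converge to the identity on simple predictable processes. Hence
$\vartheta^n\to\vartheta$ in $L^2$. As $\alpha+\alpha'$ is bounded in $L^2$,
\[
\sum_jE_{j-1}[U\zeta_j]=\int(\alpha+\alpha')\cdot(\vartheta,0)\dd s+o_p(1).
\]
The part with $\alpha$ tends to zero by \eqref{weak}. The part with $\alpha'$ is
at most $K(\int_{O_n}\|\vartheta_s\|^2\dd s)^{1/2}$, which also tends to zero.

Lemma~\ref{lem:clt} and the Cram\'er--Wold device prove the proposition. \qed

\subsection{Completion of the proof}\label{sec:end}

Write $Z=Z_0+B+C+J+J'$, where
\[
J=\bigl((\delta1_{\{\gamma>\varepsilon\}})\star\mu,\,0\bigr),\qquad
J'=\bigl((\delta1_{\{\gamma\le\varepsilon\}})\star(\mu-\nu),\,0\bigr).
\]
The drift $B$ does not depend on $n$ and has a bounded derivative. For a process
$F$, put $\|F\|_n^2=E\int_0^{t+1}\sup_{v\in I_{i(s)}}\|F_v\|^2\dd s$. For
$V\in\{Z,B,C,J,J'\}$ and $(\cH_s)$-predictable $F$, we have
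\begin{equation}\label{bilinear}
E\sup_{s\le t}\Bigl|\int_0^sF\cdot\mathrm dV\Bigr|^2\le K_V\|F\|_n^2,\qquad
\|H^-(V)\|_n^2\le K_V.
\end{equation}
Here $K_Z$ does not depend on $\varepsilon$, and
$K_{J'}=K\int_{\{\gamma\le\varepsilon\}}\gamma^2\dd\lambda$ with $K$ independent
of $\varepsilon$. The first bound follows from Doob's inequality, and from the
Cauchy--Schwarz inequality for the drifts. For the noise, use that
$E|\int_0^tF\cdot\mathrm d(0,\cE)|^2\le Kk_n^{-2}E\sum_{0<T_p\le t}\|F_{T_p}\|^2$
and that a cell contains at most $Kn\beta$ of the $T_p$. The second bound follows
from Doob's inequality and \eqref{abel}, which gives
$\|H^-_v(V)\|\le Kn^{1/4}\osc(V;[s-2Lh,s+h])$ for $v\in I_{i(s)}$.

\medskip\noindent\emph{Small jumps.} By bilinearity,
\[
\bM(Z,Z)-\bM(Z-J',Z-J')=\bM(J',Z)+\bM(Z,J')-\bM(J',J').
\]
By \eqref{bilinear}, the right side at time $t$ has second moment at most
$K\int_{\{\gamma\le\varepsilon\}}\gamma^2\dd\lambda$. This tends to zero with
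$\varepsilon$, uniformly in $n$. We now keep $\varepsilon$ fixed and expand
$\bM(B+C+J,B+C+J)$.

\medskip\noindent\emph{Negligible terms.} Since $\|H^-(B)\|\le K\sqrt h$, the
terms $\bM(B,\cdot)$ tend to zero by \eqref{bilinear}. The process $H^-(J)$ is
$O_p(n^{1/4})$ uniformly on $[0,t]$ and vanishes off the intervals
$(S_r,S_r+Lh]$. Hence $\bM(J,B)=O_p(\sqrt h)$, and $\bM(J,J)=0$ on $[0,t]$ with
probability tending to one. Finally, $\bM(C,B)$ tends to zero by
Proposition~\ref{prop:grid} and \eqref{weak}. All these limits are uniform on
$[0,t]$.

\medskip\noindent\emph{Main terms.} Proposition~\ref{prop:grid} and
\eqref{bilinear} give $2\bM(C,C)=\bL+o_p(1)$ uniformly on $[0,t]$. The incomplete
last cell does not matter, because
$E\max_{i\beta\le t+1}\|\eta^-_i\|^4\osc(C;\overline{I_i})^4\le K\beta$. With
probability tending to one, no $S_r$ lies in $[t-Lh,t]$. Then
$\cK(u,s)^*=\cK(s,u)$ gives
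\[
\bM(C,J)_t+\bM(J,C)_t
=\sum_{S_r\le t}\Delta J_{S_r}\cdot\bigl(H^-_{S_r}(C)+H^+_{S_r}(C)\bigr).
\]
Using Proposition~\ref{prop:grid} at the atoms of $\pi$, we arrive at
\[
2\bM(Z-J',Z-J')_t=\bL_t+2\sum_{S_r\le t}\Delta J_{S_r}\cdot z_r+o_p(1).
\]
The vectors $\Delta J_{S_r}=(\Delta X_{S_r},0)$ are $\Fz$-measurable and finite in
number. By Proposition~\ref{prop:clt}, the right side converges stably to a
conditionally centered Gaussian variable with variance
\begin{equation}\label{variance}
4\int_0^t\tr(D^-_sc_s)\dd s
+4\sum_{S_r\le t}\Delta J_{S_r}^*(D^-_{S_r}+D^+_{S_r})\Delta J_{S_r}.
\end{equation}

\medskip\noindent\emph{The limit.} The two diagonal blocks of $\psi_2^2D^+_s$ are
\[
A\Theta_sA\qquad\text{and}\qquad
A\bigl(\Phi_{12}\theta G_s\Sigma_s+\Phi_{11}\theta^{-1}\tU_s\bigr)A,
\]
and those of $\psi_2^2D^-_s$ are their left limits. Moreover,
$\sum A^{kl}A^{k'l'}\{x,y\}^{kl,k'l'}=4\tr(AxAy)$. So the first term of
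\eqref{variance} is the conditional variance of $\tr(A\mathcal W_t)$ given by
\eqref{covW}. As $\varepsilon\downarrow0$, the second increases to the
conditional variance of $\tr(A\mathcal Z_t)$ given by \eqref{covZ}. Together with
the bound on the small jumps and Proposition~\ref{prop:ito}, this proves the
first assertion of the theorem, since $A$ is arbitrary.

\medskip\noindent\emph{The continuous case.} Here we may take $\delta=0$ and
$\gamma=0$. We have shown that
\[
n^{1/4}\tr\bigl(A(\MRC[Y]^n-[X,X])\bigr)=\bL+o_p(1)
\]
uniformly on $[0,t]$. Burkholder's inequality gives
$E|\bL_s-\bL_u|^4\le K|s-u|^2$ for grid points $s,u$. So the largest jump of
$\bL$ tends to zero in probability, and by Kolmogorov's criterion its linear
interpolations are tight in $C([0,t])$. It remains to identify the
finite-dimensional laws. The process $\bL$ is linear in $A$, and the grid does
not depend on $A$. Hence a linear combination of entries of the normalized error
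at finitely many times equals $\bL_t+o_p(1)$, where the matrix $A$ in $\eta^-_i$
is replaced by a deterministic step function of $i\beta$. Step~3 above, with
$\alpha'=0$, applies on each interval where this function is constant, because
\eqref{weak} is uniform in $s$. The variances of these intervals add up, and
Lemma~\ref{lem:clt} gives stable convergence to the corresponding combination for
$\mathcal W$. As $t$ is arbitrary, the second assertion follows. \qed

\end{document}
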